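# All-loop complex-bion amplitudes in the quasi-exactly solvable sextic oscillator

Claude

*Autonomous unpublished manuscript*

**Abstract.** At negative coupling, the algebraic states of the quasi-exactly solvable sextic oscillator are not normalizable, and complex bions displace the true levels from the algebraic ones. For the lowest member of the family, the two-loop coefficient of this shift was recently obtained numerically from Feynman diagrams as $-0.750000(5)$. We sum these diagrams in closed form at every bion separation and find exactly $-3/4$. We then determine the one-bion amplitude to all loops, for every algebraic level of every member of the family. Its prefactor is an algebraic function divided by the square of a finite sum of parabolic cylinder functions. We prove that it gives the true level shift up to an error of two-bion order. The proof uses neither exact WKB nor any assumption of Borel summability.

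## I. Introduction

A convergent perturbation series need not converge to the eigenvalue [1]. Quasi-exactly solvable (QES) potentials [2] give a whole family of examples. When their algebraic states fail to be normalizable, the algebraic energies remain correct to all perturbative orders but miss an exponentially small term. This term is attributed to a complex bion, a correlated instanton–anti-instanton pair [3,4].

We study the QES sextic family at negative coupling,

$$
H_{n,p}=-\frac12\frac{d^2}{dx^2}+\frac12x^2(1-hx^2)^2+\frac{4n+2p+3}{2}\,hx^2,\qquad h>0, \tag{1}
$$

with $n=0,1,2,\dots$ and $p=0,1$. Its eigenvalues are $E_0<E_1<\cdots$. It has $n+1$ algebraic energies of parity $(-1)^p$.

Escobar-Ruiz [5] recently treated $n=p=0$ by Feynman diagrams on an exact constrained bion background. He obtained the amplitude $(\sqrt2/\pi)e^{-1/(2h)}[1+c_{\rm 2L}h+o(h)]$, with $c_{\rm 2L}=-0.750000(5)$ found by numerical extrapolation. The factor that converts this local amplitude into an energy shift was taken from exact WKB.

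We improve this result in two steps. First, we evaluate the graph sum of Ref. [5] exactly at every separation, Eq. (19), and deduce $c_{\rm 2L}=-3/4$. Second, we prove an all-loop formula, Eq. (30), for the shift of every algebraic level of (1). For the model of Ref. [5] it gives

$$
E_0-\frac12=\frac{8\sqrt2\,h}{\pi^2\left[I_{1/4}\!\left(\frac1{4h}\right)+I_{-1/4}\!\left(\frac1{4h}\right)\right]^2}+O\!\left(h^{-K}e^{-1/h}\right), \tag{2}
$$

where $I_\alpha$ is the modified Bessel function. Throughout, $K$ is a constant that depends only on $n$ and may change from line to line.

The leading-order shifts in this family were studied by Sato and Tanaka [6] with the valley method and by Dunne, Sulejmanpasic, and Ünsal [4] with bions. Kamata *et al.* [7] derived exact-WKB quantization conditions and a perturbative/nonperturbative (P/NP) relation, which generates bion coefficients one order at a time. Dunne, Türe, and Ünsal [8] have extended such relations to general multi-well potentials, again order by order. Behtash and Kamata [9] matched the path integral to exact WKB at one loop. What we add is the sum of the whole one-bion series for the algebraic levels, together with a proved error estimate for the true eigenvalues.

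Several of our tools have precedents. For $n=p=0$, the shift is the relaxation rate of an overdamped quartic double well. Rate theory expresses this through a well integral and a barrier integral [10], and the loop series of that special case can also be extracted in this way. Integral relations for the biconfluent Heun equation [11] and sum rules for inverse eigenvalues [12] are classical. An identity between integrals of $\psi^2$ and $\psi^{-2}$, similar in spirit to our reduction, was found for the QES quartic by Eremenko and Gabrielov [13]. To our knowledge, Eqs. (19) and (30) are new.

Section II describes the algebraic levels. Section III gives the two-loop sum, the all-loop formula, and a comparison with exact WKB, and Sec. IV concludes. The appendices contain the longer calculations and estimates.

## II. Algebraic levels and their moments

### A. The invariant polynomial space

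In the sector of parity $(-1)^p$, put

$$
\psi=x^pe^{-W(t)/2}P(t),\qquad t=x^2,\qquad W(t)=t-\frac{ht^2}{2},\qquad \gamma=p+\frac12 . \tag{3}
$$

Then $\int_{\mathbb R}\psi^2dx=\int_0^\infty P^2\rho\,dt$, where $\rho=t^{\gamma-1}e^{-W}$. The Hamiltonian acts on $P$ as $\gamma+2\mathcal L$, with

$$
\mathcal L=-t\partial_t^2-(\gamma-t+ht^2)\partial_t+nht=-\rho^{-1}\partial_t\,t\rho\,\partial_t+nht . \tag{4}
$$

Since

$$
\mathcal Lt^k=-k(k-1+\gamma)t^{k-1}+kt^k+(n-k)h\,t^{k+1}, \tag{5}
$$

the polynomials of degree at most $n$ form an invariant space [2]. Let $Q(\epsilon)=\det(\epsilon-\mathcal L)$ on this space. At $h=0$ its roots are $0,1,\dots,n$. For small $h$ they are therefore real, simple, and analytic in $h$. They define the algebraic energies

$$
E^{\rm alg}_j=\gamma+2\epsilon_j,\qquad \epsilon_j=j+O(h),\qquad j=0,\dots,n . \tag{6}
$$

Fix $j$, and let $P=P_j=\sum_ka_kt^k$ be the corresponding eigenpolynomial. Its coefficients obey

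$$
(k+1)(k+\gamma)a_{k+1}=(k-\epsilon_j)a_k+(n-k+1)h\,a_{k-1}, \tag{7}
$$

with $a_{-1}=a_{n+1}=0$. We normalize it by $a_0=1$.

At $h=0$ we have $P={}_1F_1(-j;\gamma;t)$, so $a_j=(-1)^j/(\gamma)_j$. For $k>j$, solving (7) downward from $k=n$ gives $a_k=-h\frac{n-k+1}{k-j}a_{k-1}[1+O(h)]$. Hence

$$
a_n=\frac{(-1)^nh^{n-j}}{(\gamma)_j}[1+O(h)],\qquad Q'(\epsilon_j)=(-1)^{n-j}j!\,(n-j)!+O(h). \tag{8}
$$

### B. Lateral moments and a norm identity

The weight $\rho$ grows at $+\infty$, so we integrate it on complex contours. Let $\mathcal J_\pm$ run from $0$ to $1/h$ and then vertically to $1/h\pm i\infty$. For $\alpha>0$,

$$
\begin{aligned}
m_\alpha^\pm=\int_{\mathcal J_\pm}t^{\alpha-1}e^{-W}dt
&=\Gamma(\alpha)\,\nu^{-\alpha/2}e^{1/(4\nu)}D_{-\alpha}(\nu^{-1/2})\Big|_{\nu=he^{\mp i\pi}}\\
&\sim\sum_{k\ge0}\frac{\Gamma(\alpha+2k)}{k!}\left(\frac h2\right)^k ,
\end{aligned}\tag{9}
$$

where $D$ is the parabolic cylinder function. The expansion follows by expanding $e^{ht^2/2}$ on the real segment, where $W\ge t/2$. The vertical part is exponentially small, because $e^{-W(1/h+iy)}=e^{-1/(2h)}e^{-hy^2/2}$.

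Define

$$
M^\pm=\int_{\mathcal J_\pm}P\rho\,dt=\sum_{k=0}^na_k\,m^\pm_{\gamma+k},\qquad N^\pm=\int_{\mathcal J_\pm}P^2\rho\,dt . \tag{10}
$$

These two integrals are proportional:

$$
N^\pm=\frac{a_nQ'(\epsilon_j)}{n!\,h^n}\,M^\pm . \tag{11}
$$

To prove this, note that $\mathcal L$ is symmetric for the bilinear form $\int_{\mathcal J_\pm}AB\rho\,dt$ on polynomials, since the boundary terms vanish at both ends. The $P_j$ are thus orthogonal. Expanding the constant function as $1=\sum_j\alpha_jP_j$ gives $M^\pm=\alpha_jN^\pm$. The matrix (5) is tridiagonal, so by Cramer's rule the coefficient of $t^n$ in $(\epsilon-\mathcal L)^{-1}1$ is $n!\,h^n/Q(\epsilon)$. Its residue at $\epsilon_j$ equals $\alpha_ja_n$, which proves (11).

By (9) and the Laguerre norm, $N^\pm=j!\,\Gamma(\gamma)/(\gamma)_j+O(h)$. Equations (8) and (11) then give

$$
M^\pm=(-1)^j\frac{n!\,\Gamma(\gamma)}{(n-j)!}\,h^j\,[1+O(h)] . \tag{12}
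$$

## III. Complex-bion lifting at two loops and to all loops

Subsection A concerns formal loop expansions, as does Ref. [5]. Subsections B and C concern the true spectrum and do not depend on Subsection A.

### A. Exact two-loop graph sum

Let $n=p=0$. The calculation of Ref. [5] uses the weight $e^{-s/h}$, a constraint $\mathcal C$, and a constrained family $q_r$:

$$
\begin{gathered}
s=\int d\tau\left[\tfrac12\dot q^2+\tfrac12\Omega^2q^2-q^4+\tfrac12q^6\right],\qquad \Omega^2=1+3h,\\
\mathcal C[q]=\tfrac16\int q^6d\tau,\qquad q_r=\Omega\,(1+r\cosh2\Omega\tau)^{-1/2}.
\end{gathered}\tag{13}
$$

The constituents separate as $r\to0$. Consider the path integral at fixed $\mathcal C[q]=\mathcal C[q_r]$, divided by the vacuum amplitude, in the infinite-time limit. Its relative two-loop correction is $hB(r;h)$. Here $B$ is the sum of the quartic, theta, dumbbell, and collective-coordinate graphs, minus the vacuum graph.

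Write $B_0(r)=B(r;0)$. Reference [5] performs the lateral separation integral analytically and obtains

$$
c_{\rm 2L}=\lim_{r\to0}\left[B_0(r)-\frac34\ln\frac2r\right]+\frac{103}{16}. \tag{14}
$$

It then evaluates $B_0$ numerically. We compute it exactly by releasing the constraint.

On the constraint surface, adding a multiple of $\mathcal C$ to the action changes only a constant. Choose the multiple that makes $q_r$ stationary, and rescale $q\to\Omega q$, $\tau\to\tau/\Omega$. The weight becomes $e^{-S_u/\hbar}$, where $u=r^2$, $\hbar=h/\Omega^3$, and

$$
S_u[q]=\int d\tau\left[\tfrac12\dot q^2+\tfrac12q^2-q^4+\tfrac12(1-u)q^6\right]=S_0[q]-3u\,\mathcal C[q]. \tag{15}
$$

In particular, $B(r;h)=\Omega^{-3}B_0(r)$.

The rescaled $q_r$ is an ordinary bounce of $S_u$. Its unconstrained amplitude per unit time has the form

$$
Z(u)\propto u^{-1/4}e^{-S(u)/\hbar}\left[1+\hbar\,b(u)+O(\hbar^2)\right]. \tag{16}
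$$

The factor $u^{-1/4}$ comes from the translation Jacobian, proportional to $N_T^{1/2}$ with $N_T=\int\dot q_r^2d\tau$, and the reduced determinant $-rN_T/4$ [5]. Direct integration gives the action, and Appendix A gives the two-loop term:

$$
S(u)=\frac1{2(1-u)}-\frac{u\operatorname{artanh}\sqrt{1-u}}{2(1-u)^{3/2}},\qquad b(u)=\frac1{24u}-4 . \tag{17}
$$

At $u=1$ the potential is quartic, and $b=-95/24$ is the Bender–Wu coefficient [14].

Now restore the constraint through the Fourier representation of $\delta(\mathcal C[q]-C)$. By (15), the constrained amplitude with action $S_0$ is

$$
\frac{3}{2\pi i\hbar}\int du\;e^{-3uC/\hbar}\,Z(u). \tag{18}
$$

The vacuum amplitude that normalizes $Z$ depends on $u$ only through the sextic vertex. This first enters at order $\hbar^2$ and does not affect $B_0$.

Since $S'(u)=-3\mathcal C[q_r]$, the saddle of (18) lies at $u=r^2$. It is nondegenerate, because $q_r$ decreases pointwise with $r$ and so $S''>0$. The Fubini rule for formal Gaussian integrals [15] therefore allows the $q$ and $u$ expansions to be done in either order.

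For an integral $\int A\,e^{-\varphi/\hbar}du$, the relative correction of order $\hbar$ is

$$
\frac{A''}{2A\varphi''}-\frac{A'\varphi'''}{2A\varphi''^2}-\frac{\varphi''''}{8\varphi''^2}+\frac{5\varphi'''^2}{24\varphi''^3}.
$$

Taking $A=u^{-1/4}$ and $\varphi=S+3uC$, we obtain the complete graph sum at every separation:

$$
\boxed{B_0(r)=\frac1{24u}-4+\frac{5}{32u^2S''}+\frac{S'''}{8uS''^2}-\frac{S''''}{8S''^2}+\frac{5S'''^2}{24S''^3}},\qquad u=r^2 . \tag{19}
$$

For the dilute limit, put $\Lambda=\ln(2/r)$ and $\eta=\frac{19}2-6\Lambda$. Then $S=\frac12+\frac u2(1-\Lambda)+u^2(\frac58-\frac34\Lambda)+O(u^3\Lambda)$. With relative errors $O(u^2\Lambda)$,

$$
S''=\frac{1+\eta u}{4u},\qquad S'''=-\frac{1-3u}{4u^2},\qquad S''''=\frac{1-\frac32u}{2u^3}. \tag{20}
$$

Up to $O(u\Lambda^2)$, the last four terms of (19) are

$$
\frac{5(1-\eta u)}{8u}-\frac{1-3u-2\eta u}{2u}-\frac{1-\frac32u-2\eta u}{u}+\frac{5(1-6u-3\eta u)}{6u}.
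$$

The pole at $u=0$ cancels, since $\frac1{24}+\frac58-\frac12-1+\frac56=0$. What remains is

$$
B_0(r)=-6-\frac\eta8+O(u\Lambda^2)=\frac34\ln\frac2r-\frac{115}{16}+O(r^2\ln^2r). \tag{21}
$$

Substitution in (14) gives

$$
c_{\rm 2L}=\frac{103-115}{16}=-\frac34 . \tag{22}
$$

### B. Green function at an algebraic energy

We return to arbitrary $n$, $p$, and $j$. For any function $\chi$ of $\sigma=t+s$, Eq. (4) gives

$$
(\mathcal L_t-\mathcal L_s)\chi(t+s)=-(t-s)\left[\chi''+(h\sigma-1)\chi'-nh\chi\right]. \tag{23}
$$

The bracket vanishes for the two functions

$$
\begin{aligned}
f(\sigma)&=\sqrt{\frac h{2\pi}}\,e^{-1/(2h)}\int_{-\infty}^\infty(\sigma-\xi)^ne^{W(\xi)}d\xi,\\
g(\sigma)&=\int_\sigma^\infty(\xi-\sigma)^ne^{W(\xi)}d\xi .
\end{aligned}\tag{24}
$$

This is immediate for $n=0,1$. For $n\ge2$ it follows by integrating the second derivative once by parts, using $(e^W)'=(1-h\xi)e^W$.

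The function $f$ is a monic polynomial of degree $n$. By (23) and the symmetry of $\mathcal L$, integration against $f(t+s)$ maps $P$ to a polynomial solution with the same eigenvalue. Comparing coefficients of $t^n$ gives

$$
\int_{\mathcal J_\pm}f(t+s)P(s)\rho(s)\,ds=\frac{M^\pm}{a_n}P(t). \tag{25}
$$

The function $g$ produces the second solution. Write

$$
g(\sigma)=e^{W(\sigma)}\theta(\sigma),\qquad \theta(\sigma)=\int_0^\infty\xi^ne^{-(h\sigma-1)\xi-h\xi^2/2}d\xi . \tag{26}
$$

Since $W(t+s)=W(t)+W(s)-hts$, we can define, for $t>0$,

$$
Y(t)=\int_0^\infty g(t+s)P(s)\rho(s)\,ds=e^{W(t)}\int_0^\infty s^{\gamma-1}P(s)e^{-hts}\theta(t+s)\,ds . \tag{27}
$$

The factor $e^{-hts}$ justifies differentiation under the integral and removes the boundary term at infinity. The boundary term at zero vanishes as $s^\gamma$. Equation (23) thus gives $\mathcal LY=\epsilon_jY$.

As $t\to\infty$ at fixed $h$, we have $\theta(t)\simeq n!\,(ht)^{-n-1}$. It follows that

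$$
Y\simeq n!\,\Gamma(\gamma)(ht)^{-n-1-\gamma}e^{W(t)},\qquad Y'\simeq-htY .
$$

So $Y$ is square integrable at infinity with weight $\rho$. Evaluating the constant Wronskian there gives

$$
\omega=t\rho\,(P'Y-PY')=n!\,\Gamma(\gamma)\,a_nh^{-n-\gamma}\neq0 . \tag{28}
$$

The polynomial $P$ satisfies the parity condition at the origin. Hence $E_j^{\rm alg}$ is not an eigenvalue in this parity sector, and $(\mathcal L-\epsilon_j)^{-1}$ has the kernel $P(t_<)Y(t_>)/\omega$ with respect to $\rho\,dt$.

This resolvent is trace class by (B2), and its kernel is continuous. Its trace is therefore the integral of the diagonal, which gives the exact sum rule

$$
\sum_{l\equiv p\ ({\rm mod}\ 2)}\frac{2}{E_l-E_j^{\rm alg}}=\frac X\omega,\qquad X=\int_0^\infty\!\!\int_0^\infty g(t+s)P(t)P(s)\rho(t)\rho(s)\,dt\,ds . \tag{29}
$$

### C. The all-loop amplitude

One term dominates the left side of (29), and the Gaussian saddle in $g$ dominates the right side. Equating the two gives the main result.

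**Theorem.** *Fix $n\ge0$, $p\in\{0,1\}$, and $0\le j\le n$. With $Q$, $a_n$, and $M^\pm$ as in Sec. II, define*

$$
\boxed{\mathcal A_j^\pm=\sqrt{\frac2\pi}\;\frac{(-1)^n(n!)^2\,\Gamma(\gamma)\,a_n}{h^p\,Q'(\epsilon_j)\,(M^\pm)^2}\;e^{-1/(2h)}} . \tag{30}
$$

*Then, for either sign, as $h\to0^+$,*

$$
E_{2j+p}=E_j^{\rm alg}+\mathcal A_j^\pm+O\!\left(h^{-K}e^{-1/h}\right). \tag{31}
$$

*Proof.* Appendix B proves two estimates. First, the terms with $l\neq2j+p$ in (29) sum to $O(1/h)$. Second,

$$
X=(-1)^n\sqrt{\frac{2\pi}h}\,e^{1/(2h)}\int_{\mathcal J_\pm}\!\int_{\mathcal J_\pm}f(t+s)P(t)P(s)\rho(t)\rho(s)\,dt\,ds+O(h^{-K}). \tag{32}
$$

By (25) and (11), the double integral equals $M^\pm N^\pm/a_n=Q'(\epsilon_j)(M^\pm)^2/(n!\,h^n)$. Divide by $\omega$, whose inverse is $O(h^{-K})$ by (8) and (28). The sum rule becomes

$$
\frac1{E_{2j+p}-E_j^{\rm alg}}=\frac1{\mathcal A_j^\pm}+O(h^{-K}).
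$$

Equations (8) and (12) give

$$
\mathcal A_j^\pm=\sqrt{\frac2\pi}\,\frac{(-1)^{n-j}(n-j)!}{j!\,\Gamma(\gamma+j)}\,h^{n-3j-p}e^{-1/(2h)}[1+O(h)] . \tag{33}
$$

Thus $1/\mathcal A_j^\pm$ is exponentially larger than the error term, and taking reciprocals proves (31). ∎

The remainder in (31) has the exponential order of two bions, so (30) contains the entire one-bion sector. All its loop coefficients follow by inserting the series (9). Since $a_k$ and $Q'(\epsilon_j)$ are analytic at $h=0$, the only divergent series involved are those of the moments. The two lateral amplitudes are complex conjugates, and they differ at two-bion order.

### D. Explicit coefficients

For $n=p=0$ we have $P=1$ and $Q'=1$. Writing $F_\pm=m^\pm_{1/2}/\sqrt\pi$, we find

$$
\mathcal A_0^\pm=\frac{\sqrt2}{\pi}\frac{e^{-1/(2h)}}{F_\pm^2},\qquad F_\pm\sim\sum_{k\ge0}f_kh^k,\qquad f_k=\frac{2^k(\frac14)_k(\frac34)_k}{k!}. \tag{34}
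$$

With $z=1/(4h)$, continuing the quartic integral $\int_{\mathbb R}e^{-x^2-\nu x^4/2}dx=(2\nu)^{-1/2}e^{1/(4\nu)}K_{1/4}(\frac1{4\nu})$ to $\nu=he^{\mp i\pi}$ gives

$$
F_\pm=\sqrt{\frac{\pi z}2}\,e^{-z}\left[I_{1/4}(z)+I_{-1/4}(z)\right]\pm i\sqrt{\frac z\pi}\,e^{-z}K_{1/4}(z). \tag{35}
$$

The imaginary part is $O(e^{-1/(2h)})$, so it may be dropped within the error of (31). This proves (2).

The coefficients $f_1,\dots,f_4$ are $\frac38$, $\frac{105}{128}$, $\frac{3465}{1024}$, and $\frac{675675}{32768}$. Through five loops,

$$
E_0-\frac12=\frac{\sqrt2}\pi e^{-1/(2h)}\left[1-\frac34h-\frac{39}{32}h^2-\frac{657}{128}h^3-\frac{67365}{2048}h^4+O(h^5)\right]. \tag{36}
$$

The first two terms agree with the local amplitude of Ref. [5] and with (22). The global thimble multiplier of that reference is therefore one, independently of exact WKB.

The late coefficients $c_k$ of this series also follow from (34). By Stirling's formula, $f_k=\frac{2^k(k-1)!}{\sqrt2\,\pi}[1-\frac3{16k}+O(k^{-2})]$. For a series $F$ with this growth, Bender's theorem [16] states that the $k$th coefficient of an analytic function $\Phi(F)$ is $d_0f_k+d_1f_{k-1}+O(f_{k-2})$, where $\Phi'(F)=d_0+d_1h+\cdots$. Here $\Phi'(F)=-2F^{-3}=-2+\frac94h+\cdots$, so

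$$
c_k=-\frac{\sqrt2}\pi\,2^k(k-1)!\left[1-\frac3{4k}+O(k^{-2})\right]. \tag{37}
$$

For $n=1$, one has $Q=\epsilon^2-\epsilon+\gamma h$ and $P=1-\epsilon_jt/\gamma$. The amplitudes of the two algebraic levels are

$$
\mathcal A_j^\pm=\sqrt{\frac2\pi}\,\frac{\Gamma(\gamma+1)\,\epsilon_j\,h^{-p}\,e^{-1/(2h)}}{(2\epsilon_j-1)\left(\gamma m_\gamma^\pm-\epsilon_jm_{\gamma+1}^\pm\right)^2}. \tag{38}
$$

For $j=0$ and arbitrary $n$ and $p$, Appendix C gives the two-loop coefficient

$$
c_1=5n\gamma-n(n-1)-\gamma(\gamma+1). \tag{39}
$$

### E. Exact-WKB check

The P/NP relation [3,7] provides an independent test, which plays no part in the proof. Put $\beta_k=(k+1)(k+\gamma)(n-k)$. Perturbation theory for the tridiagonal matrix (5) gives $\epsilon_j=j+he_1+h^2e_2+\cdots$, with

$$
e_1=\beta_j-\beta_{j-1},\qquad e_2=\beta_j\left(e_1-\tfrac12\beta_{j+1}\right)+\beta_{j-1}\left(e_1+\tfrac12\beta_{j-2}\right). \tag{40}
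$$

Normalized to the bion action $1/(2h)$, the relation makes the amplitude proportional to $\partial_j\epsilon_j\,\exp\int dh\,\partial_j\epsilon_j/(2h^2)$. It therefore predicts $c_1=\partial_je_1+\frac12\partial_je_2$. At $j=0$,

$$
\partial_je_1=2n+1-2\gamma,\qquad \tfrac12\partial_je_2=5n\gamma-n^2-n-\gamma^2+\gamma-1 .
$$

The sum of these two terms is (39), for all $n$ and both parities.

## IV. Conclusions

The two-loop graphs on the constrained bion background sum to the elementary function (19), whose dilute limit gives $c_{\rm 2L}=-3/4$ exactly.

For every algebraic level of the continued sextic family, the full one-bion amplitude is given by (30). It requires only the algebraic eigenpolynomial, the characteristic polynomial, and one integral. The underlying reason is that the polynomial solution and the decaying solution are both integral transforms of the same polynomial. The amplitude reproduces the true eigenvalue up to $O(h^{-K}e^{-1/h})$.

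Beyond two loops, our coefficients come from the spectrum and not from individual graphs. The value $-39/32$ in (36) is thus an exact target for a three-loop diagrammatic calculation. We have not evaluated the multi-bion sectors or the nonalgebraic levels.

## Appendix A: Two-loop bounce coefficient

By the Faddeev–Popov identity, the loop expansion of $Z(u)$ does not depend on how the center is fixed. We impose $q(0)=q_*$, where $q_*$ lies on the outgoing branch, before the turning point. The Faddeev–Popov factor is the symmetrically ordered velocity $\dot q(0)$. The path integral then splits into two half-line integrals with a fixed endpoint.

A loop expansion with fixed endpoints solves the Schrödinger equation order by order [15]. The first factor is therefore the semiclassical ground state $\Psi(q_*)$, as in the flucton method [17].

The second factor is expanded about the path that reaches $q_*$ after reflection. The half-line propagator is built from $\dot q_r$ and the second Jacobi field. It is meromorphic in the endpoint time, with a pole where $\dot q_r=0$. The second factor is thus the continuation $\widetilde\Psi$ of $\Psi$ around the turning point.

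The velocity acts as $\mp\hbar\,\partial_{q_*}$ on the two factors. After division by the vacuum amplitude,

$$
Z\propto\frac{\hbar\,(\Psi\widetilde\Psi'-\Psi'\widetilde\Psi)}{\int\Psi^2dq}, \tag{A1}
$$

where the norm is expanded about $q=0$.

Put $\lambda=1-u$, $\zeta=q^2$, and $w=\sqrt{1-2\zeta+\lambda\zeta^2}$. Write $\Psi=\exp(-\hbar^{-1}\int_0^qv\,dq)$, with $v=v_0+\hbar v_1+\hbar^2v_2+\cdots$ and $v_0=qw$. The perturbative ground-state energy is $\frac12\hbar-\frac34\hbar^2+\cdots$, so the Riccati equation is

$$
v^2-\hbar v'=v_0^2-\hbar+\tfrac32\hbar^2+\cdots .
$$

It gives

$$
v_1=\frac{v_0'-1}{2v_0},\qquad v_2=\left(\frac{v_0'-1}{4v_0^2}\right)'+\frac{v_0'^2-1+6v_0^2}{8v_0^3}. \tag{A2}
$$

Using $v_0'=(1-4\zeta+3\lambda\zeta^2)/w$, the last term times $dq$ becomes

$$
\frac{(5\lambda-8)+(24-12\lambda)\zeta+(9\lambda^2-24\lambda)\zeta^2+6\lambda^2\zeta^3}{16w^5}\,d\zeta=d\!\left(\frac{\Pi(\zeta)}{16w^3}\right), \tag{A3}
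$$

where

$$
u\,\Pi=\frac{1-33u}3-(1-30u+5u^2)\zeta+\lambda(1-25u)\zeta^2-\frac{\lambda^2(1-19u)}3\zeta^3 .
$$

To verify (A3), one checks that its numerator equals $w^2\Pi'-3(\lambda\zeta-1)\Pi$. Since $(v_0'-1)/(4v_0^2)\to-3/4$ at the origin,

$$
\Sigma\equiv\int_0^qv_2\,dq=\frac{v_0'-1}{4v_0^2}+\frac34+\frac{\Pi(\zeta)}{16w^3}-\frac{\Pi(0)}{16}. \tag{A4}
$$

Continuation around the turning point sends $w\to-w$. Therefore

$$
\Sigma+\widetilde\Sigma=-\frac1{2v_0^2}+\frac32-\frac{\Pi(0)}8,\qquad v-\tilde v=2v_0\left(1-\frac{\hbar}{2v_0^2}+\cdots\right).
$$

The numerator of (A1) equals $\Psi\widetilde\Psi\,(v-\tilde v)$. Its relative correction is $\hbar[\Pi(0)/8-3/2]$, which is independent of $q_*$, as it must be.

Near the origin, $\Psi^2=\exp[-q^2/\hbar+q^4/(2\hbar)+\frac32q^2+\cdots]$. The norm is thus $\sqrt{\pi\hbar}\,(1+\frac98\hbar+\cdots)$. With $\Pi(0)=\frac1{3u}-11$, we obtain

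$$
b=\frac{\Pi(0)}8-\frac32-\frac98=\frac1{24u}-4 . \tag{A5}
$$

## Appendix B: Estimates for the sum rule

### 1. The other levels

We use the harmonic approximation theorem [18]. Let $U_0\ge0$ be smooth and polynomially bounded, have finitely many nondegenerate zeros, and be bounded away from zero at infinity. Let $U_1$ be smooth and bounded. Then the $l$th eigenvalue of $h(-\partial_q^2+h^{-2}U_0+h^{-1}U_1)$ tends, as $h\to0$, to the $l$th smallest of the numbers $(2k+1)\sqrt{U_0''(q_i)/2}+U_1(q_i)$. Here $k\ge0$, and $q_i$ runs over the zeros of $U_0$.

With $q=\sqrt h\,x$, the operator $2H_{n,p}$ has this form, with $U_0=q^2(1-q^2)^2$ and $U_1=(4n+2p+3)q^2$. This $U_1$ is unbounded, so cut it off smoothly outside $|q|\le2$. Discarding the remainder gives a lower bound. Moving the remainder into $U_0$ gives an upper bound for $h\le1$. The theorem applies to both bounds and gives the same limits.

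For $H_{n,p}$, the central well contributes $k+\frac12$, and each outer well contributes $2n+p+\frac52+2k$. Hence

$$
E_l\to l+\tfrac12\qquad(l\le2n+p+1). \tag{B1}
$$

The $l$th state has parity $(-1)^l$, and $E_j^{\rm alg}\to2j+p+\frac12$. For small $h$, it follows that $|E_l-E_j^{\rm alg}|\ge\frac12$ whenever $l\ne2j+p$.

For the high levels, note that the potential in (1) is at least $h^2x^6/8-1/h$. This is seen by treating $hx^2\ge2$ and $hx^2\le2$ separately. The min–max principle, scaling, and Weyl's law for the pure sextic give

$$
E_l\ge c\,h^{1/2}l^{3/2}-1/h, \tag{B2}
$$

with an absolute constant $c>0$.

Choose $l_0=c'/h$ with $c'$ large. The terms of (29) with $l\le l_0$ and $l\neq2j+p$ sum to $O(1/h)$. The remaining terms sum to $O(h^{-1/2}l_0^{-1/2})=O(1)$. This proves the first estimate.

### 2. The double integral

Uniformly for small $h$, $|P(t)|\le{\rm const}\,(1+|t|)^n$. We split $X$ into the contributions of the square $[0,1/h]^2$ and its complement.

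**Outside the square.** By symmetry we may assume $t\ge1/h$. The integrand is

$$
(ts)^{\gamma-1}P(t)P(s)e^{-hts}\theta(t+s).
$$

The function $\theta$ is decreasing. By (26), $\theta(t)$ is at most $n!\,(ht-1)^{-n-1}$, and also at most a constant times $h^{-(n+1)/2}$. Together these give $\theta(t+s)=O(h^{-K}t^{-n-1})$.

The remaining $s$ integral is $O((ht)^{-\gamma})$, so the $t$ integrand is $O(h^{-K}t^{-2})$. This region therefore converges absolutely and contributes $O(h^{-K})$.

**Inside the square.** By (24),

$$
g(\sigma)=(-1)^n\sqrt{\frac{2\pi}h}\,e^{1/(2h)}f(\sigma)-\int_{-\infty}^\sigma(\xi-\sigma)^ne^{W(\xi)}d\xi . \tag{B3}
$$

For $\sigma\le1/h$ and $\xi\le\sigma$, we have $W(\xi)\le W(\sigma)-h(\sigma-\xi)^2/2$. The last integral is then $O(h^{-K}e^{W(\sigma)})$. For $1/h\le\sigma\le2/h$, bounding it by the integral of its absolute value over the whole line gives $O(h^{-K}e^{W(1/h)})$.

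On the square,

$$
W\big(\min(t+s,1/h)\big)\le W(t)+W(s). \tag{B4}
$$

If $t+s\le1/h$, this follows from $W(t+s)=W(t)+W(s)-hts$. Otherwise, apply that case with $s$ replaced by $1/h-t\le s$, and use that $W$ increases on $[0,1/h]$. The factor $e^{-W(t)-W(s)}$ in $\rho(t)\rho(s)$ therefore cancels the exponential, and the last term of (B3) contributes $O(h^{-K})$.

**Completing the contours.** In the contribution of the first term of (B3), extend both integrations from $[0,1/h]$ to $\mathcal J_\pm$. The coefficients of $f$ are $O(h^{-n})$. A real segment contributes $O(h^{-K})$, and a vertical segment contributes $O(h^{-K}e^{-1/(2h)})$. Every added piece contains a vertical segment, so after multiplication by $e^{1/(2h)}$ the change is $O(h^{-K})$. This proves (32).

## Appendix C: Two-loop coefficient for arbitrary $n$

Take $j=0$, so that $\epsilon_0=n\gamma h+O(h^2)$. We need the relative corrections of order $h$ to $a_n$, $Q'(\epsilon_0)$, and $M^\pm$.

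Insert $a_k=(-h)^k\binom nk[1+h\pi_k+O(h^2)]$ in (7). This gives $\pi_k-\pi_{k-1}=k+\gamma-n$, with $\pi_0=0$. Hence

$$
\pi_n=n\gamma-\tfrac12n(n-1).
$$

By (40), $\epsilon_k-\epsilon_0=k[1+h(2n+1-2\gamma-3k)+O(h^2)]$. The correction to $Q'(\epsilon_0)=\prod_{k=1}^n(\epsilon_0-\epsilon_k)$ is therefore $\frac12n(n-1)-2n\gamma$.

By (9) and (10), the correction to $M^\pm$ is $\frac12\gamma(\gamma+1)-n\gamma$. Combining the three corrections in $a_n/[Q'(\epsilon_0)(M^\pm)^2]$ gives (39).
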